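\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\IPL}{\mathbf{IPL}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\LIK}{\mathbf{LIK}}
\newcommand{\SIK}{\mathbf{SIK}}
\newcommand{\OIK}{\mathbf{OIK4}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\bb}{\blacksquare}
\newcommand{\bd}{\blacklozenge}
\newcommand{\nx}{{\triangleright}}
\newcommand{\again}[3]{\medskip\noindent\textbf{#1~\ref{#2}.} {\itshape #3}}

\begin{document}
\title{Intuitionistic S4 with the Constant Domain Axiom Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Intuitionistic S4 with the Constant Domain Axiom}
\institute{}
\maketitle

\begin{abstract}
We study the join $\SIK$ of Fischer Servi's logic $\IK$ and the local logic $\LIK$, that is, $\IK$ with the constant domain axiom.
We show that its transitive extensions $\ax{SIK4}$, $\ax{SIKD4}$ and $\ax{SIS4}$ are undecidable and lack the finite model property, although $\ax{IK4}$, $\ax{IS4}$ and their local counterparts are decidable.
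The undecidability proof covers a whole interval of logics, starting from $\ax{IK4}$ with a modal form of the limited principle of omniscience.
The other twelve logics of the modal cube over $\SIK$ have the finite model property and are decidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Intuitionistic modal logics are interpreted in frames $(W,{\leq},R)$, and they differ mainly in how the intuitionistic preorder $\leq$ interacts with the modal relation $R$.
The logic $\IK$~\cite{FS84,PS86,Simpson} arises from reading the modalities in an intuitionistic meta-theory.
Its frames are \emph{forward} and \emph{backward confluent}.
The logic $\LIK$ of Balbiani, Gao, Gencer and Olivetti~\cite{LIK}, which has its roots in~\cite{BD84}, keeps the classical truth conditions for $\square$ and $\lozenge$.
Its frames are \emph{forward} and \emph{downward confluent}.
Each of the two logics has one axiom that the other lacks:
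\begin{quote}
$(\ax{FS})$ \ $(\lozenge p\supset\square q)\supset\square(p\supset q)$ \ in $\IK$;\\
$(\ax{RV})$ \ $\square(p\vee q)\supset\lozenge p\vee\square q$ \ in $\LIK$.
\end{quote}
The second is also known as the constant domain axiom.
The authors of~\cite{LIK} ask about the ``super'' logic that combines the two systems.
They also propose to develop axiomatizations and calculi across the modal cube, with terminating proof search as one of the aims.
We call the combined logic $\SIK$.

For transitive $R$, the decision problems on both sides have recently been settled positively.
The logics $\ax{IS4}$ and $\ax{IK4}$, left open in~\cite{Simpson}, are decidable and have the finite model property~\cite{FD26,GKMMS,GKMS,Piazza}.
The same holds for $\ax{LIK4}$~\cite{BGT}, for its reflexive extension $\ax{S4I}$~\cite{BDFM}, and for their bi-intuitionistic versions~\cite{FMZ}.
Transitive frames with all three confluence properties are treated in~\cite{BDFM} under the further assumption that $\leq$ is upward linear, and the resulting G\"odel logic $\ax{GS4^c}$ is again decidable.
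To our knowledge, the case of an arbitrary $\leq$ has remained open.

In this paper we show that this case is undecidable.
More precisely, among the fifteen logics of the modal cube over $\SIK$, exactly three are undecidable: $\ax{SIK4}$, $\ax{SIKD4}$ and $\ax{SIS4}$.
The same three lack the finite model property, and the formulas valid in their finite frames are not recursively enumerable.
So none of them has a sound and complete calculus with terminating proof search.
Yet $\ax{SIS4}$ becomes decidable if we delete any one of $\ax{FS}$, $\ax{RV}$ and $\ax4$, or if we add $(p\supset q)\vee(q\supset p)$.

Our main result (Theorem~\ref{thm:main}) is more general.
Of $\ax{RV}$ it needs only the consequence $\square(p\vee\neg p)\supset\lozenge p\vee\neg\lozenge p$.
It applies to every set of formulas between $\ax{IK4}$ with this axiom and the logic of certain product frames, whose modal components may come from any class of transitive frames of unbounded depth.
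Kripke completeness is not assumed.

The closest earlier result is due to Gabelaia, Kurucz, Wolter and Zakharyaschev~\cite{GKWZ05}, who proved that classical products such as $\ax{S4}\times\ax{S4}$ are undecidable.
They measure positions by counting the alternations of an atom along each of the two relations, and we borrow this device for $R$.
It is not available for $\leq$, since an intuitionistic formula changes its truth value at most once along a $\leq$-chain.
We represent numbers instead by a sequence of formulas in the style of the Rieger--Nishimura ladder~\cite{Nishimura}.
Such sequences are a classical tool in the construction of undecidable intermediate logics~\cite{CZ,Shehtman78}.
The main new step is Lemma~\ref{lem:existence}, which makes every finite stage of a computation appear even though $R$ may have infinite ascending chains.
The reduction is by recursive inseparability, in the manner of Trakhtenbrot~\cite{Trakhtenbrot}.
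For completeness and for the twelve decidable cases we adapt known methods for products of classical modal logics~\cite{GKWZ03,GS98,Shehtman05}; see also~\cite{Gagarin} for the finite model property of products of Horn logics.

\section{The logic}\label{sec:logic}

\begin{definition}[Formulas]
Formulas are built from a countably infinite set of atoms by means of $\top$, $\bot$, $\wedge$, $\vee$, $\supset$, $\square$ and $\lozenge$.
We abbreviate $A\supset\bot$ to $\neg A$ and $(A\supset B)\wedge(B\supset A)$ to $A\equiv B$.
The connectives $\supset$ and $\equiv$ bind least strongly.
\end{definition}

Throughout, $X$ denotes a subset of $\{\ax D,\ax T,\ax B,\ax 4,\ax 5\}$.
These five names stand for seriality, reflexivity, symmetry, transitivity and Euclideanness, respectively.

\begin{definition}[Frames]
A \emph{frame} $(W,{\leq},R)$ consists of a nonempty set with a preorder $\leq$ and a binary relation $R$.
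It is \emph{confluent} if it is forward, backward and downward confluent, that is:
\begin{description}
\item[(FC)] if $x\leq x'$ and $Rxy$, then $Rx'y'$ for some $y'\geq y$;
\item[(BC)] if $Rxy$ and $y\leq y'$, then $Rx'y'$ for some $x'\geq x$;
\item[(DC)] if $x\leq x'$ and $Rx'y'$, then $Rxy$ for some $y\leq y'$.
\end{description}
It is an \emph{$X$-frame} if $R$ has the properties named in $X$.
\end{definition}

\begin{definition}[Models and truth conditions]
A \emph{model} is a confluent frame with a valuation $V$ that sends atoms to upsets of $(W,\leq)$.
Atoms, $\top$, $\bot$, $\wedge$ and $\vee$ are evaluated as usual, and
\begin{itemize}
\item $x\Vdash A\supset B$ iff every $x'\geq x$ that forces $A$ forces $B$;
\item $x\Vdash\square A$ iff every $R$-successor of $x$ forces $A$;
\item $x\Vdash\lozenge A$ iff some $R$-successor of $x$ forces $A$.
\end{itemize}
A formula is \emph{valid} in a frame if it is forced everywhere under all valuations.
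\end{definition}

By (FC) and (DC), the worlds forcing a given formula form an upset, and these clauses agree with those of Fischer Servi~\cite{LIK}.

\begin{definition}[Product frames]
Let $(U,\leq)$ be a poset and $(Y,S)$ a Kripke frame, that is, a nonempty set with a binary relation.
The \emph{product} $U\times Y$ is the frame in which $(u,y)\leq(u',y')$ iff $u\leq u'$ and $y=y'$, and $R(u,y)(u',y')$ iff $u=u'$ and $Syy'$.
\end{definition}

Every product is confluent, and it is an $X$-frame when $S$ has the properties named in $X$.
Besides $\ax{FS}$ and $\ax{RV}$, we consider the following axioms:
\[
\begin{array}{ll}
(\ax K_\square)\ \square(p\supset q)\supset(\square p\supset\square q)\quad & (\ax D)\ \lozenge\top\\
(\ax K_\lozenge)\ \square(p\supset q)\supset(\lozenge p\supset\lozenge q) & (\ax T)\ (\square p\supset p)\wedge(p\supset\lozenge p)\\
(\ax{DP})\ \lozenge(p\vee q)\supset\lozenge p\vee\lozenge q & (\ax B)\ (p\supset\square\lozenge p)\wedge(\lozenge\square p\supset p)\\
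(\ax N)\ \neg\lozenge\bot & (\ax 4)\ (\square p\supset\square\square p)\wedge(\lozenge\lozenge p\supset\lozenge p)\\
(\ax{LPO})\ \square(p\vee\neg p)\supset\lozenge p\vee\neg\lozenge p\quad & (\ax 5)\ (\lozenge p\supset\square\lozenge p)\wedge(\lozenge\square p\supset\square p)
\end{array}
\]

\begin{definition}[Axiom systems]
A \emph{logic} is a set of formulas that contains $\IPL$, $\ax K_\square$, $\ax K_\lozenge$, $\ax{DP}$ and $\ax N$ and is closed under substitution, modus ponens and necessitation.
The least logic containing the axioms in $X$ together with $\ax{FS}$ (resp.\ $\ax{RV}$, both) is $\IK X$ (resp.\ $\LIK X$, $\SIK X$).
We write $\ax{IS4}$ for $\ax{IKT4}$ and $\ax{SIS4}$ for $\ax{SIKT4}$.
The least logic containing $\ax{IK4}$ and $\ax{LPO}$ is $\OIK$.
\end{definition}

The axiom $\ax{LPO}$ is a modal form of the limited principle of omniscience.
It belongs to $\LIK$, since $\ax{RV}$ gives $\square(p\vee\neg p)\supset\lozenge p\vee\square\neg p$, while $\ax K_\lozenge$ and $\ax N$ give $\square\neg p\supset\neg\lozenge p$.
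Hence $\OIK\subseteq\ax{SIK4}$.

The next lemma is a version of the step-by-step construction of~\cite{GS98}.
Our trees are rooted, and each of their nodes has finite depth.

\begin{lemma}[Unravelling]\label{lem:unravel}
A formula refuted in a confluent $X$-frame is refuted at the pair of roots of a product $U\times Y$ of the following form.
The poset $U$ is a tree.
The set $Y$ is a tree, without leaves if $\ax D\in X$, and $S$ is the least relation that contains its child relation and has the properties named in $X\setminus\{\ax D\}$.
\end{lemma}

We can now identify the combined logic.
It is the logic of ordinary Kripke frames in which truth values are taken from the algebra of upsets of a poset.

\begin{theorem}[Completeness]\label{thm:complete}
A formula belongs to $\SIK X$ iff it is valid in all confluent $X$-frames iff it is valid in all product $X$-frames.
\end{theorem}

As in the classical case, the $32$ choices of $X$ therefore give fifteen logics.

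\section{Encoding computations}\label{sec:encoding}

We use machines whose counters can be compared but never decrease.

\begin{definition}[Counter systems]
A \emph{counter system} $\Sigma$ has counters $0,\ldots,k$ and a finite set of \emph{rules}, among them a distinguished rule $\alpha$.
Each rule $\rho$ has a finite set of \emph{tests} of the forms $[i\leq j]$ and $[i<j]$, and a set $I(\rho)$ of counters with $0\in I(\rho)$.
It is \emph{enabled} at $v\in\mathbb N^{k+1}$ if $v(i)\leq v(j)$ for each of its tests $[i\leq j]$ and $v(i)<v(j)$ for each of its tests $[i<j]$.

The \emph{run} of $\Sigma$ starts at $v_0=(0,\ldots,0)$.
If exactly one rule is enabled at $v_n$, we call it $\rho_n$, and we obtain $v_{n+1}$ from $v_n$ by adding $1$ to the counters in $I(\rho_n)$.
Otherwise the run ends.
The system \emph{accepts} if $\rho_N=\alpha$ for some $N$.
It \emph{rejects} if it does not accept and its run reaches a vector at which no rule is enabled.
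\end{definition}

Counter $0$ is a clock: $v_n(i)\leq v_n(0)=n$ for all $i$.
A register of a Minsky machine can be stored as the difference of two counters, which gives the following.

\begin{lemma}[Inseparability]\label{lem:insep}
A set of counter systems that contains all accepting systems and no rejecting system is undecidable.
It is $\Sigma^0_1$-complete if it is r.e., and $\Pi^0_1$-complete if it is co-r.e.
\end{lemma}

We fix atoms $c,p,q,s$ and introduce the abbreviations
\[
\begin{array}{ll}
\bb A=A\wedge\square A,\qquad & \nx A=(c\wedge\bd(\neg c\wedge A))\vee(\neg c\wedge\bd(c\wedge A)),\\
\bd A=A\vee\lozenge A, & A*B=A\vee(A\supset B).
\end{array}
\]
If we regard $c$ as a colour, then $\nx A$ says that $A$ holds at a successor of the other colour.

\begin{definition}[Numerals]
Let $P_0=p$, $Q_0=q$, $P_{n+1}=P_n*Q_n$ and $Q_{n+1}=Q_n*P_n$.
The pair $(P_n,Q_n)$ is the \emph{numeral} of $n$.
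\end{definition}

Since $A\vee B\supset A*B$ is intuitionistically valid, we have
\begin{equation}\label{eq:mono}
(P_m\vee Q_m\supset P_n\wedge Q_n)\in\IPL\qquad\text{whenever } m<n.
\end{equation}

Given $\Sigma$, we take an atom $d_\rho$ for each rule $\rho$ and atoms $a_i,b_i$ for each counter $i$, and we put
\[
a_i^-=p\vee\nx a_i,\qquad b_i^-=q\vee\nx b_i.
\]
The pairs $(a_i^-,b_i^-)$ and $(a_i,b_i)$ will hold the numerals of counter $i$ before and after a step, and $d_\rho$ will say that this step uses $\rho$.

\begin{definition}[The formula of a system]
Let $\Theta_\Sigma$ be the conjunction of the following formulas, where $\rho$ and $\sigma$ range over the rules:
\begin{description}
\item[(C1)] $c\vee\neg c$, \ $\bigvee_\rho d_\rho$, \ and $\neg(d_\rho\wedge d_\sigma)$ for $\rho\neq\sigma$;
\item[(C2)] $\bd e\supset e$ and $e\supset\bb e$, for $e\in\{p,q,s\}$;
\item[(C3)] $d_\rho\supset(a_i\equiv a_i^-*b_i^-)\wedge(b_i\equiv b_i^-*a_i^-)$ for $i\in I(\rho)$, and\\
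$d_\rho\supset(a_i\equiv a_i^-)\wedge(b_i\equiv b_i^-)$ for $i\notin I(\rho)$;
\item[(C4)] $d_\rho\supset(a_i^-\supset a_j^-)$ for each test $[i\leq j]$ of $\rho$, and\\
$d_\rho\supset(b_i^-\supset a_j^-)$ for each test $[i<j]$ of $\rho$;
\item[(C5)] $\bd b_0\supset b_0$;
\item[(C6)] $a_0\supset\bd(a_0\wedge(a_0^-\supset s))$.
\end{description}
Let $J=(q\supset p\vee s)\vee\bd(b_0\supset a_0\vee s)$, and let $F_\Sigma$ be $\bb\Theta_\Sigma\wedge d_\alpha\supset J$.
\end{definition}

Here is an informal reading, which the proofs do not rely on.
Suppose that $F_\Sigma$ fails at the root of a product $U\times Y$ and that its antecedent holds there.
At each $y\in Y$ a formula has a value, which is an upset of $U$.
By (C1), the atoms $c$ and $d_\rho$ simply label the points of $Y$.
By (C2), the values of the numerals do not depend on $y$.
Define the \emph{rank} of $y$ as the supremum of the numbers of colour changes along paths from $y$.
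Then (C3) and (C4) make every point of finite rank $n$ carry out step $n$ of the run.

The difficulty is that, in a transitive frame, a point of infinite rank need not see any point of rank $n$.
The later steps of the run might then be missing from the model.
This is what $J$ and (C6) prevent.
Suppose that the ranks below $n$ have been dealt with.
The failure of $J$ provides $t\in U$ at which $Q_n$ holds while $P_n$ and $s$ fail.
With the help of (C5), one finds that $a_0$ holds at $(t,y)$ exactly when $y$ has rank at least $n$, possibly infinite.
Likewise, $a_0^-$ holds there exactly when the rank is at least $n+1$.
As $s$ fails at $t$, the witnesses that (C6) supplies at $t$ have rank exactly $n$.

We next describe the posets needed to refute $F_\Sigma$ when $\Sigma$ accepts.

\begin{definition}[Ladders]
The poset $U_K$ has a least element $\mathbf 0$, a greatest element $\mathbf 1$ and, for each $n\leq K$, three further elements $l_n,r_n,t_n$ of \emph{level} $n$.
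Apart from $\mathbf 0$,
\begin{itemize}
\item the elements strictly below $l_n$ are $r_{n+1}$, $t_{n+1}$ and those of level at least $n+2$;
\item the elements strictly below $r_n$ are $t_n$, $l_{n+1}$ and those of level at least $n+2$;
\item no element is strictly below $t_n$.
\end{itemize}
Elements of level above $K$ are omitted from these lists.
\end{definition}

\begin{definition}[Depth]
A \emph{strict chain of length $N$} in a transitive Kripke frame $(Y,S)$ is a sequence $y_0,\ldots,y_N$ such that, for all $n<N$, $Sy_{n+1}y_n$ holds and $Sy_ny_{n+1}$ fails.
A class of transitive Kripke frames has \emph{unbounded depth} if strict chains of every finite length occur in its members.
\end{definition}

\begin{proposition}\label{prop:accept}
Suppose that $\Sigma$ accepts, with $\rho_N=\alpha$.
If $(Y,S)$ is transitive and has a strict chain of length $N$, then $F_\Sigma$ is not valid in $U_{N+1}\times Y$.
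\end{proposition}

\section{Undecidability}\label{sec:undec}

We now show that $F_\Sigma\in\OIK$ whenever $\Sigma$ rejects.
We do so by giving a derivation, so that no completeness theorem is needed for $\OIK$.
The derivation uses the following modal principles.

\begin{lemma}\label{lem:modal}
$\OIK$ is closed under the rule $A/\bb A$ and contains:
\begin{description}
\item[(M1)] $\bb A\supset A$, \ $\bb A\supset\bb\bb A$, \ $A\supset\bd A$, \ $\bb(A\supset B)\supset(\bb A\supset\bb B)$;
\item[(M2)] $\bb(A\supset B)\supset(\bd A\supset\bd B)$, \ $\bb A\wedge\bd B\supset\bd(A\wedge B)$,\\ $\bd(A\vee B)\supset\bd A\vee\bd B$, \ $\neg\bd\bot$;
\item[(M3)] $(\bd A\supset\bb B)\supset\bb(A\supset B)$, \ $\neg\bd A\supset\bb\neg A$;
\item[(M4)] $\bb(A\vee\neg A)\supset\bd A\vee\neg\bd A$.
\end{description}
\end{lemma}

Up to Proposition~\ref{prop:reject}, let $\Sigma$ be a rejecting system with run $v_0,\ldots,v_N$.
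Thus no rule is enabled at $v_N$, and $\rho_n\neq\alpha$ for all $n<N$.

\begin{definition}[Ranks and invariants]
Let $D_n=d_{\rho_n}$ for $n<N$, and let $D_N=\bot$.
We put
\[
\begin{array}{ll}
G_0=\top,\quad G_{n+1}=\nx G_n,\qquad & Z_n=(E_n\supset D_n)\wedge(G_n\supset\bd E_n)\quad(n\leq N),\\
E_n=G_n\wedge\neg G_{n+1}, & H_n=\bb\bigwedge_{m<n}Z_m\quad(n\leq N+1),\\
J_n=(Q_n\supset P_n\vee s). &
\end{array}
\]
We write $\vdash_nA$ when $\bb\Theta_\Sigma\wedge H_n\supset A$ belongs to $\OIK$.
\end{definition}

The formulas $G_n$ and $E_n$ express that the rank is at least $n$ and exactly $n$.
The invariant $H_n$ says that the ranks below $n$ occur wherever they should and carry the correct rules.
As $H_0$ is a theorem, $\vdash_0$ expresses derivability from $\bb\Theta_\Sigma$ alone.

\begin{definition}[Decided and rigid formulas]
A formula $A$ is \emph{decided} if $\vdash_0A\vee\neg A$.
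It is \emph{rigid} if $\vdash_0\bd A\supset A$ and $\vdash_0A\supset\bb A$.
\end{definition}

The next lemma shows what the two parent logics contribute.
The axiom $\ax{LPO}$ makes ranks decided, and $\ax{FS}$ makes numerals rigid.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item The formulas $\top$, $\bot$, $c$ and $d_\rho$ are decided, and the decided formulas are closed under $\wedge$, $\vee$, $\supset$, $\bd$ and $\nx$.
If $A$ is decided, then $\vdash_0\bb A\vee\bd\neg A$.
\item Every formula built from $p,q,s$ by $\wedge$, $\vee$ and $\supset$ is rigid.
If $A$ is rigid, then $\vdash_0\bd(B\wedge A)\equiv\bd B\wedge A$ and $\vdash_0\nx(B\wedge A)\equiv\nx B\wedge A$ for all $B$.
\end{enumerate}
\end{lemma}

Under $H_n$, the counters have the correct values up to step $n$.

\begin{lemma}[Value Lemma]\label{lem:value}
For all $n\leq N$ and all counters $i$:
\begin{enumerate}
\item[(a)] $\vdash_nE_m\supset(a_i^-\equiv P_{v_m(i)})\wedge(b_i^-\equiv Q_{v_m(i)})$ for $m\leq n$;
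\item[(b)] $\vdash_nE_m\supset(a_i\equiv P_{v_{m+1}(i)})\wedge(b_i\equiv Q_{v_{m+1}(i)})$ for $m<n$.
\end{enumerate}
\end{lemma}

The next two lemmas deal with the two ways in which $Z_n$ can fail.

\begin{lemma}[Test Lemma]\label{lem:test}
For all $n\leq N$, $\vdash_nE_n\wedge\neg D_n\supset J_0\vee\ldots\vee J_n$.
\end{lemma}

\begin{lemma}[Rank Lemma]\label{lem:existence}
For all $n\leq N$, $\vdash_nG_n\wedge\neg\bd E_n\supset J_n$.
\end{lemma}

Together they take us from $H_n\wedge G_n$ to $H_{n+1}\vee J$, and an induction along the run yields:

\begin{proposition}\label{prop:reject}
If $\Sigma$ rejects, then $F_\Sigma\in\OIK$.
\end{proposition}

From Lemma~\ref{lem:insep} and Propositions~\ref{prop:accept} and~\ref{prop:reject} we obtain our main result.

\begin{theorem}[Undecidability]\label{thm:main}
Let $\mathcal K$ be a class of transitive Kripke frames of unbounded depth.
Let $L\supseteq\OIK$ be a set of formulas, all valid in $U_K\times Y$ for every $K\in\mathbb N$ and $Y\in\mathcal K$.
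Then $L$ is undecidable.
It is $\Sigma^0_1$-complete if it is r.e., and $\Pi^0_1$-complete if it is co-r.e.
\end{theorem}

A logic has the \emph{finite model property} if each of its non-theorems is refuted in a finite frame that validates the logic.

\begin{corollary}\label{cor:three}
Let $X$ be $\{\ax4\}$, $\{\ax D,\ax4\}$ or $\{\ax T,\ax4\}$.
Then $\SIK X$ is $\Sigma^0_1$-complete and lacks the finite model property.
The set of formulas valid in all finite confluent $X$-frames is $\Pi^0_1$-complete.
\end{corollary}

\begin{example}
Theorem~\ref{thm:main} applies to $\ax{IK4}$ and $\ax{IS4}$ extended with $\ax{LPO}$ alone.
It applies to every extension of $\ax{SIS4}$ by axioms valid in all products of a finite poset with a finite reflexive chain.
We may also add $\neg p\vee\neg\neg p$, because $U_K$ has a greatest element.
Taking for $\mathcal K$ a single frame $Y$ such as $(\mathbb Q,<)$ or $(\mathbb R,\leq)$, we see that the logic of all products $U\times Y$ is undecidable as well.
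\end{example}

There is also a consequence for classical bimodal logics.
The \emph{commutator} $[L_1,L_2]$ is the least normal bimodal logic that contains $L_1$ for $\square_1$, $L_2$ for $\square_2$, and the axioms $\square_1\square_2p\equiv\square_2\square_1p$ and $\lozenge_1\square_2p\supset\square_2\lozenge_1p$.
It is included in $L_1\times L_2$, the logic of the products of frames for $L_1$ with frames for $L_2$~\cite{GKWZ03}.
The general theorem of~\cite{GKWZ05} concerns Kripke complete logics, and that paper also shows that commutators can be Kripke incomplete.
For four standard choices of $L_1$, we can remove the completeness assumption.

\begin{corollary}\label{cor:classical}
Let $L_1$ be $\ax{K4}$, $\ax{S4}$, $\ax{GL}$ or $\ax{Grz}$, and let $L_2$ be a normal extension of $\ax{K4}$ whose class of frames has unbounded depth.
Every set of formulas between $[\ax{K4},\ax{K4}]$ and $L_1\times L_2$, in particular $[L_1,L_2]$, is undecidable.
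\end{corollary}

\section{Decidability}\label{sec:dec}

In the remaining logics of the cube, either $R$ is Euclidean, or a formula can inspect $R$ only to a bounded distance.
In both cases, filtration through a bisimulation~\cite{Shehtman05} produces finite countermodels.
To preserve (BC), we take predecessors into account as well as successors.

\begin{definition}[Two-way equivalences]
Let $\Phi$ be a finite set of formulas closed under subformulas.
An equivalence relation on a model is a \emph{two-way $\Phi$-equivalence} if, whenever $x$ and $x'$ are equivalent, they force the same formulas of $\Phi$, and every $R$-successor (resp.\ $R$-predecessor) of $x$ is equivalent to an $R$-successor (resp.\ $R$-predecessor) of $x'$.
\end{definition}

\begin{lemma}[Quotient Lemma]\label{lem:quotient}
Suppose that $A\in\Phi$ is refuted in a model based on a confluent $X$-frame, and that this model has a two-way $\Phi$-equivalence with finitely many classes.
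Then $A$ is refuted in a finite confluent $X$-frame.
\end{lemma}

Applying this to the products of Lemma~\ref{lem:unravel} completes the picture.

\begin{theorem}[Classification]\label{thm:cube}
The logics $\ax{SIK4}$, $\ax{SIKD4}$ and $\ax{SIS4}$ are undecidable and lack the finite model property.
The other twelve logics $\SIK X$ have the finite model property and are decidable.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

We have identified the combination of $\IK$ and $\LIK$ as a logic of product frames and determined where it is decidable in the modal cube.
The combination fails to preserve decidability precisely at $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$, in the sense that these are the three undecidable joins.
Any uniform family of terminating calculi for intuitionistic modal logics must leave them out.
Our countermodels use arbitrarily large antichains $\{t_0,\ldots,t_K\}$, whereas upward linear orders give the decidable logic $\ax{GS4^c}$.
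We do not know what happens when the width of $\leq$ is bounded by a fixed number greater than one.
We also leave open the decidability of the $\lozenge$-free fragment of $\ax{SIS4}$.

\appendix

\section{Proofs in Section~\ref{sec:logic}}

\again{Lemma}{lem:unravel}{A formula refuted in a confluent $X$-frame is refuted at the pair of roots of a product $U\times Y$ of trees, where $S$ is the closure of the child relation under the properties in $X\setminus\{\ax D\}$, and $Y$ has no leaves if $\ax D\in X$.}

\begin{proof}
Let the formula fail at $w$ in $(W,{\leq},R,V)$.
A \emph{grid} consists of trees $U,Y$ and a map $f:U\times Y\to W$ such that $f(u,y)\leq f(u',y)$ when $u'$ is a child of $u$, and $Rf(u,y)f(u,y')$ when $y'$ is a child of $y$.
A grid can be extended in two ways.

(1) Given $x\geq f(u,y)$, add a new child $u'$ of $u$ and put $f(u',y)=x$.
Define $f(u',z)\geq f(u,z)$ for the ancestors $z$ of $y$ by (BC), proceeding from child to parent.
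Then define it for the remaining $z\in Y$ by (FC), proceeding from parent to child.

(2) Given $x$ with $Rf(u,y)x$, add a new child $y'$ of $y$ and put $f(u,y')=x$.
Define an $R$-successor $f(t,y')$ of $f(t,y)$ for the ancestors $t$ of $u$ by (DC), proceeding from child to parent.
Then define it for the remaining $t\in U$ by (FC), proceeding from parent to child.

In both cases each edge of the other tree is treated once, and the confluence condition supplies exactly the relations required on that edge.
Extensions of the same kind do not interfere with one another.
Start with one-point trees and the value $w$.
Perform alternately all possible extensions of kind (1) and all possible extensions of kind (2), and take the union after $\omega$ rounds.

Order $U$ by ancestry, with the root least.
If $R$ is serial, $Y$ has no leaves.
The relation $\{(y,z):Rf(u,y)f(u,z)\text{ for all }u\}$ contains the child relation and has the properties in $X\setminus\{\ax D\}$, so it contains $S$.
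Hence $f$ preserves $\leq$ and $R$.
By (1) and (2), it is a bounded morphism for both relations.
Under the valuation $e\mapsto f^{-1}(V(e))$, an induction on formulas shows that $(u,y)$ and $f(u,y)$ force the same formulas.\qed
\end{proof}

\again{Theorem}{thm:complete}{A formula belongs to $\SIK X$ iff it is valid in all confluent $X$-frames iff it is valid in all product $X$-frames.}

\begin{proof}
The second equivalence follows from Lemma~\ref{lem:unravel}.
For soundness, the modal axioms other than $\ax{FS}$ are checked as in the classical case, using heredity.
For $\ax{FS}$, let $x\Vdash\lozenge p\supset\square q$, $Rxy$, $y\leq y'$ and $y'\Vdash p$.
By (BC) there is $x'\geq x$ with $Rx'y'$.
Then $x'\Vdash\lozenge p$, so $x'\Vdash\square q$ and $y'\Vdash q$.

For completeness, we combine the canonical model arguments of~\cite{LIK,Simpson}.
Let $L=\SIK X$.
The worlds are the proper prime theories of $L$, ordered by inclusion, and $V(e)=\{\Gamma:e\in\Gamma\}$.
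Put $\Gamma^+=\{A:\square A\in\Gamma\}$ and $\Gamma^-=\{C:\lozenge C\notin\Gamma\}$.
The first set is closed under finite conjunctions and, by $\ax{DP}$ and $\ax N$, the second under finite disjunctions.
Let $R\Gamma\Delta$ hold iff $\Delta$ includes $\Gamma^+$ and is disjoint from $\Gamma^-$.

We use Lindenbaum's lemma in the following form.
If no finite conjunction from $\Phi$ implies in $L$ a finite disjunction from $\Psi$, then some world includes $\Phi$ and is disjoint from $\Psi$.
It has two consequences.

(i) \emph{If $\lozenge B\in\Gamma$ for every finite conjunction $B$ from $\Phi$, then some $R$-successor of $\Gamma$ includes $\Phi$.}
Otherwise $(A\wedge B\supset C)\in L$ for such a $B$ and some $A\in\Gamma^+$, $C\in\Gamma^-$.
Then $\square(B\supset C)\in\Gamma$, and $\ax K_\lozenge$ gives $\lozenge C\in\Gamma$, a contradiction.

(ii) \emph{If $\square B\notin\Gamma$ for every finite disjunction $B$ from $\Psi$, then some $R$-successor of $\Gamma$ is disjoint from $\Psi$.}
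Otherwise $(A\supset C\vee B)\in L$ for such a $B$ and some $A\in\Gamma^+$, $C\in\Gamma^-$.
Then $\ax{RV}$ gives $\lozenge C\vee\square B\in\Gamma$, contradicting primeness.

Let $\Gamma\subseteq\Gamma'$.
If $R\Gamma\Delta$, then (i) applied to $\Gamma'$ and $\Phi=\Delta$ gives (FC).
If $R\Gamma'\Delta'$, then (ii) applied to $\Gamma$ and the complement of $\Delta'$ gives (DC).

For (BC), let $R\Gamma\Delta$ and $\Delta\subseteq\Delta'$.
We need a world that includes $\Gamma\cup\{\lozenge B:B\in\Delta'\}$ and is disjoint from $\{\square C:C\notin\Delta'\}$.
If there is none, then by monotonicity of the modalities $(\lozenge B\supset\square C)\in\Gamma$ for some $B\in\Delta'$ and $C\notin\Delta'$.
By $\ax{FS}$, $(B\supset C)\in\Delta\subseteq\Delta'$, a contradiction.

If $\ax D\in X$, then (i) with $\Phi=\emptyset$ gives seriality.
For each of $\ax T$, $\ax B$, $\ax 4$ and $\ax 5$, the two conjuncts of the axiom give the two halves of the required instance of $R$.
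For example, let $\ax 5\in X$, $R\Gamma\Delta$ and $R\Gamma\Lambda$.
If $\square A\in\Delta$, then $\lozenge\square A\in\Gamma$, so $\square A\in\Gamma$ and $A\in\Lambda$.
If $A\in\Lambda$, then $\lozenge A\in\Gamma$, so $\square\lozenge A\in\Gamma$ and $\lozenge A\in\Delta$.
Thus $R\Delta\Lambda$.

Finally, $\Gamma\Vdash A$ iff $A\in\Gamma$, by induction on $A$; the modal cases use (i) and (ii) for singletons.
Every non-theorem lies outside some world and is therefore refuted.\qed
\end{proof}

\section{Proofs in Section~\ref{sec:encoding}}

\again{Lemma}{lem:insep}{A set of counter systems that contains all accepting systems and no rejecting system is undecidable. It is $\Sigma^0_1$-complete if it is r.e., and $\Pi^0_1$-complete if it is co-r.e.}

\begin{proof}
Let $(\varphi_e)$ be a standard enumeration of the partial recursive functions.
The sets $\{e:\varphi_e(e)=0\}$ and $\{e:\varphi_e(e)=1\}$ are effectively inseparable.
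Consequently, no set that includes one of them and is disjoint from the other is recursive, and every r.e.\ such set is creative, hence $\Sigma^0_1$-complete~\cite[Chapters 7 and 11]{Rogers}.
It therefore suffices to compute from $e$ a counter system that accepts if $\varphi_e(e)=0$ and rejects if $\varphi_e(e)=1$.

From $e$ one can compute a deterministic register machine which, started with empty registers, reaches its instruction \textsf{accept} in the first case and its instruction \textsf{reject} in the second~\cite{Minsky}.
Take as counters the clock $0$, a counter $z$ that is never incremented, and two counters $x^+,x^-$ for each register or instruction $x$.
The rules are listed below, and each of them also increments the clock.
\begin{itemize}
\item A start rule tests $[0\leq z]$ and increments $g^+$, where $g$ is the initial instruction.
\item An instruction $g$ of the form ``add $1$ to $r$ and go to $h$'' has a rule that tests $[g^-<g^+]$ and increments $g^-$, $h^+$ and $r^+$.
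\item An instruction $g$ of the form ``if $r=0$ go to $h_1$, otherwise subtract $1$ from $r$ and go to $h_2$'' has two rules, both testing $[g^-<g^+]$.
The first also tests $[r^+\leq r^-]$, and increments $g^-$ and $h_1^+$.
The second also tests $[r^-<r^+]$, and increments $g^-$, $h_2^+$ and $r^-$.
\item The instruction $g=\textsf{accept}$ has the rule $\alpha$, which tests $[g^-<g^+]$.
The instruction \textsf{reject} has no rule.
\end{itemize}
At $v_0$ only the start rule is enabled, and it is never enabled again.
By induction, $v_{n+1}$ represents the machine after $n$ steps, as long as the machine runs.
That is, $v_{n+1}(r^+)-v_{n+1}(r^-)$ is the content of $r$, and $v_{n+1}(g^+)-v_{n+1}(g^-)$ is $1$ for the current instruction and $0$ for the others.
So exactly one rule is enabled, unless the current instruction is \textsf{reject}, in which case none is.\qed
\end{proof}

\again{Proposition}{prop:accept}{Suppose that $\Sigma$ accepts, with $\rho_N=\alpha$. If $(Y,S)$ is transitive and has a strict chain of length $N$, then $F_\Sigma$ is not valid in $U_{N+1}\times Y$.}

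\begin{proof}
Let $U=U_{N+1}$.
For $n\leq N+1$, let $\mathsf L_n$ consist of $\mathbf 1$ and the elements of level less than $n$, and consider the upsets
\[
\mathsf P_n=\mathsf L_n\cup\{l_n\},\qquad
\mathsf Q_n=\mathsf L_n\cup\{r_n,t_n\},\qquad
\mathsf O=U\setminus\{\mathbf 0,t_0,\ldots,t_{N+1}\}.
\]
Let $n\leq N$.
In the Heyting algebra of upsets, the implication from $\mathsf P_n$ to $\mathsf Q_n$ consists of the elements $u\not\leq l_n$, so it is $\mathsf Q_n\cup\{l_{n+1}\}$.
Since $t_n\leq r_n$, the implication from $\mathsf Q_n$ to $\mathsf P_n$ consists of the elements $u\not\leq r_n$, so it is $\mathsf P_n\cup\{r_{n+1},t_{n+1}\}$.
Hence
\begin{equation}\label{eq:ladder}
\mathsf P_n*\mathsf Q_n=\mathsf P_{n+1},\qquad
\mathsf Q_n*\mathsf P_n=\mathsf Q_{n+1},\qquad
\mathsf P_n\cup\mathsf Q_n\subseteq\mathsf P_{n+1}\cap\mathsf Q_{n+1}.
\end{equation}

Let $y_0,\ldots,y_N$ be the strict chain and $S^=$ the reflexive closure of $S$.
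Then $S^=y_ny_m$ iff $m\leq n$.
Let $h(y)$ be the greatest $n$ with $S^=yy_n$, and $0$ if there is none.
We have $h(y_n)=n$ and, for every $y$,
\[
\{h(z):S^=yz\}=\{0,\ldots,h(y)\}.
\]
Define a valuation by letting an atom $e$ hold at $(u,y)$ iff $u\in|e|_{h(y)}$, where
\begin{itemize}
\item $|c|_n$ is $U$ if $n$ is even, and $\emptyset$ otherwise;
\item $|d_\rho|_n$ is $U$ if $\rho=\rho_n$, and $\emptyset$ otherwise;
\item $|p|_n=\mathsf P_0$, $|q|_n=\mathsf Q_0$ and $|s|_n=\mathsf O$;
\item $|a_i|_n=\mathsf P_{v_{n+1}(i)}$ and $|b_i|_n=\mathsf Q_{v_{n+1}(i)}$.
\end{itemize}
If $A$ is built from these atoms by propositional connectives, $\bb$ and $\bd$, then the set $\{u:(u,y)\Vdash A\}$ depends only on $n=h(y)$.
We denote it by $|A|_n$.
Thus $|\bd A|_n$ is the union of the $|A|_m$ with $m\leq n$, and $|\nx A|_n$ is the union of those with $m<n$ and $n-m$ odd.
As the counters never decrease,
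\[
|a_i^-|_n=\mathsf P_{v_n(i)}\qquad\text{and}\qquad|b_i^-|_n=\mathsf Q_{v_n(i)}.
\]

We check that $\Theta_\Sigma$ holds everywhere.
For (C1) and (C2) this is immediate.
For (C3), (C4) and (C5) it follows from (\ref{eq:ladder}) and the fact that $\rho_n$ is enabled at $v_n$.
For (C6), let $u\in|a_0|_n=\mathsf P_{n+1}$.
If $u\in\mathsf O$, then $u\in|a_0\wedge(a_0^-\supset s)|_n$.
Otherwise $u=t_m$ for some $m\leq n$.
Then $u\in\mathsf P_{m+1}\setminus\mathsf P_m$ and all elements strictly above $u$ lie in $\mathsf O$, so $u\in|a_0\wedge(a_0^-\supset s)|_m$.
In both cases $u\in|\bd(a_0\wedge(a_0^-\supset s))|_n$.

Therefore $(\mathbf 0,y_N)$ forces $\bb\Theta_\Sigma\wedge d_\alpha$.
For each $n\leq N+1$ we have $t_n\in\mathsf Q_n\setminus(\mathsf P_n\cup\mathsf O)$.
So $\mathbf 0\notin|q\supset p\vee s|_N$, and $\mathbf 0\notin|b_0\supset a_0\vee s|_n$ for every $n\leq N$.
Hence $(\mathbf 0,y_N)$ does not force $J$.\qed
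\end{proof}

\section{Proofs in Section~\ref{sec:undec}}

\again{Lemma}{lem:modal}{$\OIK$ is closed under $A/\bb A$ and contains (M1)--(M4).}

\begin{proof}
Unfold $\bb$ and $\bd$.
The rule and (M1) follow from necessitation, $\ax K_\square$ and $\ax4$.
The first, third and fourth formulas of (M2) follow from $\ax K_\lozenge$, $\ax{DP}$ and $\ax N$.
The second follows from the first, since $\bb A$ implies $\bb(B\supset A\wedge B)$.
For (M3), $\bd A\supset\bb B$ implies both $A\supset B$ and $\lozenge A\supset\square B$, and the latter gives $\square(A\supset B)$ by $\ax{FS}$.
Taking $B=\bot$ yields $\neg\bd A\supset\bb\neg A$.
For (M4), $\bb(A\vee\neg A)$ implies $A\vee\neg A$ and, by $\ax{LPO}$, also $\lozenge A\vee\neg\lozenge A$.
Together these give $\bd A\vee\neg\bd A$.\qed
\end{proof}

By (M1), the formula $\bb\Theta_\Sigma\wedge H_n$ implies $\bb(\bb\Theta_\Sigma\wedge H_n)$.
So the set $\{A:\ \vdash_nA\}$ is closed under $A/\bb A$ as well as modus ponens.
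It contains $\OIK$, the formulas (C1)--(C6), every $Z_m$ with $m<n$, and every $A$ with $\vdash_0A$.
By Lemma~\ref{lem:modal}, the operators $\bb$, $\bd$ and $\nx$ are \emph{monotone}: for instance, $\vdash_nA\supset B$ entails $\vdash_n\nx A\supset\nx B$.
Moreover, $\bb$ commutes with finite conjunctions, and $\bd$ and $\nx$ commute with finite disjunctions, including the empty one.

Below, reasoning under an assumption is always reasoning in $\IPL$.
Monotonicity is applied only to implications that have been derived without such assumptions.

\again{Lemma}{lem:rigid}{(1) The formulas built from $\top,\bot,c$ and the $d_\rho$ are decided, and the decided formulas are closed under $\wedge,\vee,\supset,\bd,\nx$; if $A$ is decided, then $\vdash_0\bb A\vee\bd\neg A$. (2) The formulas built from $p,q,s$ by $\wedge,\vee,\supset$ are rigid, and a rigid conjunct can be moved across $\bd$ and $\nx$.}

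\begin{proof}
(1) The atoms $c$ and $d_\rho$ are decided by (C1).
The constants and the propositional connectives are handled in $\IPL$.
If $A$ is decided, then $\vdash_0\bb(A\vee\neg A)$, so $\bd A$ is decided by (M4).
Closure under $\nx$ follows.
In particular, $\bd\neg A$ is decided when $A$ is.
Its negation implies $\bb\neg\neg A$ by (M3), and hence $\bb A$, because $\vdash_0\neg\neg A\supset A$.

(2) The atoms $p,q,s$ are rigid by (C2).
The cases of $\wedge$ and $\vee$ follow from monotonicity and the commutation laws above.
Let $A$ and $B$ be rigid.
From $\bd(A\supset B)$ and $A$ we obtain $\bb A$, then $\bd B$ by (M2), and then $B$.
From $A\supset B$ we obtain $\bd A\supset\bb B$, and then $\bb(A\supset B)$ by (M3).
So $A\supset B$ is rigid.

Now let $A$ be rigid and $B$ arbitrary.
Then $\bd(B\wedge A)$ implies $\bd B\wedge\bd A$, and hence $\bd B\wedge A$.
Conversely, $\bd B\wedge A$ implies $\bd B\wedge\bb A$, and hence $\bd(B\wedge A)$.
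The claim for $\nx$ follows from its definition.\qed
\end{proof}

Thus $G_n$, $E_n$, $D_n$ and $Z_n$ are decided, while $P_n$, $Q_n$ and $J_n$ are rigid.
We record four facts about ranks:
\begin{description}
\item[(R1)] $\vdash_0G_{n+1}\supset G_n$;
\item[(R2)] $\vdash_0E_0\vee\ldots\vee E_{n-1}\vee G_n$;
\item[(R3)] $\vdash_0E_n\supset\bigl(\nx A\equiv\bigvee_{m<n}\nx(E_m\wedge A)\bigr)$ for every $A$;
\item[(R4)] $\vdash_0E_{n+1}\supset\nx E_n$.
\end{description}
Fact (R1) follows by induction from the monotonicity of $\nx$.
Since $G_{n+1}$ is decided, $\vdash_0G_n\supset E_n\vee G_{n+1}$, which gives (R2) by induction.
Applying $\nx$ to the same implication gives $\vdash_0G_{n+1}\supset\nx E_n\vee G_{n+2}$, and hence (R4).
Finally, by (R2), $\nx A$ implies $\bigvee_{m<n}\nx(E_m\wedge A)\vee\nx G_n$.
The last disjunct is $G_{n+1}$, which $E_n$ refutes.
This is one direction of (R3), and the other is monotonicity.

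\again{Lemma}{lem:value}{Let $n\leq N$. (a) $\vdash_nE_m\supset(a_i^-\equiv P_{v_m(i)})\wedge(b_i^-\equiv Q_{v_m(i)})$ for $m\leq n$. (b) $\vdash_nE_m\supset(a_i\equiv P_{v_{m+1}(i)})\wedge(b_i\equiv Q_{v_{m+1}(i)})$ for $m<n$.}

\begin{proof}
We fix $n$ and use induction on $m\leq n$.
Suppose that (b) holds for all $j<m$.
By monotonicity and the rigidity of the numerals, for each $j<m$,
\[
\vdash_n\nx(E_j\wedge a_i)\equiv\nx E_j\wedge P_{v_{j+1}(i)}.
\]
Hence, by (R3),
\[
\vdash_nE_m\supset\Bigl(a_i^-\equiv P_0\vee\bigvee_{j<m}(\nx E_j\wedge P_{v_{j+1}(i)})\Bigr).
\]
For $m=0$ the disjunction is $P_0$, as required.
Let $m>0$.
By (\ref{eq:mono}), every disjunct implies $P_{v_m(i)}$, since the counters never decrease.
Conversely, $E_m$ implies $\nx E_{m-1}$ by (R4), so under $E_m$ the formula $P_{v_m(i)}$ implies the disjunct with $j=m-1$.
The same argument applies to $b_i^-$.
This proves (a) for $m$.

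If $m<n$, then $\vdash_nZ_m$, and so $\vdash_nE_m\supset d_{\rho_m}$.
Now (b) for $m$ follows in $\IPL$ from (a), (C3) and the definition of the numerals.\qed
\end{proof}

\again{Lemma}{lem:test}{For all $n\leq N$, $\vdash_nE_n\wedge\neg D_n\supset J_0\vee\ldots\vee J_n$.}

\begin{proof}
By (C1), $\neg D_n$ implies the disjunction of those $d_\rho$ for which $\rho$ is not enabled at $v_n$.
Fix such a $\rho$ and assume $E_n\wedge d_\rho$.
Some test $[i\leq j]$ or $[i<j]$ of $\rho$ fails at $v_n$.
Put $g=v_n(i)$ and $m=v_n(j)$.

If the test is $[i\leq j]$, then $g>m$.
From (C4) and Lemma~\ref{lem:value}(a) we get $P_g\supset P_m$, and (\ref{eq:mono}) gives $Q_m\supset P_g$.
If the test is $[i<j]$, then $g\geq m$.
In the same way we get $Q_g\supset P_m$ and $Q_m\supset Q_g$.
In both cases we obtain $Q_m\supset P_m$, and hence $J_m$.
As $m\leq n$, the claim follows.\qed
\end{proof}

\again{Lemma}{lem:existence}{For all $n\leq N$, $\vdash_nG_n\wedge\neg\bd E_n\supset J_n$.}

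\begin{proof}
We first show that
\begin{equation}\label{eq:above}
\vdash_nG_n\wedge Q_n\supset a_0.
\end{equation}
Every rule increments counter $0$, so (C1) and (C3) give $\vdash_0b_0^-\supset a_0$.
It therefore suffices to derive $b_0^-$ from $G_n\wedge Q_n$.
For $n=0$ this is immediate, as $Q_0=q$.

Let $n>0$.
From $Z_{n-1}$ and the rigidity of $Q_n$ we get
\[
\vdash_nG_{n-1}\wedge Q_n\supset\bd(E_{n-1}\wedge Q_n).
\]
Since $v_n(0)=n$, Lemma~\ref{lem:value}(b) gives $\vdash_nE_{n-1}\wedge Q_n\supset b_0$.
By monotonicity and (C5), $\vdash_nG_{n-1}\wedge Q_n\supset b_0$.
Applying $\nx$ and moving the rigid conjunct $Q_n$ out, we obtain $\vdash_nG_n\wedge Q_n\supset\nx b_0$.
This proves (\ref{eq:above}).

Applying $\nx$ to (\ref{eq:above}) in the same way gives
\begin{equation}\label{eq:high}
\vdash_nG_{n+1}\wedge Q_n\supset a_0^-.
\end{equation}
For $m<n$, Lemma~\ref{lem:value}(b) gives $\vdash_nE_m\wedge a_0\supset P_{m+1}$, and so by (\ref{eq:mono})
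\begin{equation}\label{eq:low}
\vdash_nE_m\wedge a_0\supset P_n.
\end{equation}
By (R2), $\neg E_n$ implies $E_0\vee\ldots\vee E_{n-1}\vee G_{n+1}$.
Using (\ref{eq:low}) for the first $n$ disjuncts and (\ref{eq:high}) for the last, we obtain
\begin{equation}\label{eq:gap}
\vdash_n\neg E_n\wedge Q_n\wedge a_0\wedge(a_0^-\supset s)\supset P_n\vee s.
\end{equation}

Now assume $G_n$, $\neg\bd E_n$ and $Q_n$.
We have $\bb\neg E_n$ by (M3), and $\bb Q_n$ by rigidity.
By (\ref{eq:above}) and (C6), we have $\bd(a_0\wedge(a_0^-\supset s))$.
So (M2) and (\ref{eq:gap}) yield $\bd(P_n\vee s)$, and rigidity yields $P_n\vee s$.
Discharging the assumption $Q_n$ gives $J_n$.\qed
\end{proof}

\again{Proposition}{prop:reject}{If $\Sigma$ rejects, then $F_\Sigma\in\OIK$.}

\begin{proof}
Let $n\leq N$.
The formulas $E_n$, $D_n$, $G_n$ and $\bd E_n$ are decided, so $\neg Z_n$ implies $(E_n\wedge\neg D_n)\vee(G_n\wedge\neg\bd E_n)$.
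By Lemmas~\ref{lem:test} and~\ref{lem:existence}, $\vdash_n\neg Z_n\supset J_0\vee\ldots\vee J_n$.
The consequent is rigid, so it also follows from $\bd\neg Z_n$.
By Lemma~\ref{lem:rigid}(1), $\vdash_0\bb Z_n\vee\bd\neg Z_n$.
As $H_n\wedge\bb Z_n$ implies $H_{n+1}$, we obtain
\begin{equation}\label{eq:step}
\vdash_nH_{n+1}\vee J_0\vee\ldots\vee J_n.
\end{equation}

Next, we claim that $\vdash_nG_n\wedge J_m\supset J$ for all $m\leq n$.
For $m=0$ this holds because $J_0$ is a disjunct of $J$.
Let $0<m\leq n$.
By (R1) and $Z_{m-1}$, the formula $G_n$ implies $\bd E_{m-1}$.
Since $J_m$ is rigid, $G_n\wedge J_m$ implies $\bd(E_{m-1}\wedge J_m)$.
By Lemma~\ref{lem:value}(b), $\vdash_nE_{m-1}\wedge J_m\supset(b_0\supset a_0\vee s)$.
The claim follows by monotonicity.

With (\ref{eq:step}), this gives $\vdash_0H_n\wedge G_n\supset H_{n+1}\vee J$.
Since $\vdash_0H_0$, an induction using (R1) shows that
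\begin{equation}\label{eq:all}
\vdash_0G_n\supset H_{n+1}\vee J\qquad\text{for all }n\leq N.
\end{equation}

Finally, assume $d_\alpha$ and distinguish the cases $E_0,\ldots,E_{N-1},G_N$ given by (R2).
In the case $E_n$ with $n<N$, the formula $H_{n+1}$ would give $d_{\rho_n}$, which contradicts $d_\alpha$ by (C1).
In the case $G_N$, the formula $H_{N+1}$ would give $\bd E_N$ and, as $D_N=\bot$, also $\bb\neg E_N$; these are contradictory by (M2).
So in every case (\ref{eq:all}) yields $J$.
Hence $\vdash_0d_\alpha\supset J$, that is, $F_\Sigma\in\OIK$.\qed
\end{proof}

\again{Theorem}{thm:main}{Let $\mathcal K$ be a class of transitive Kripke frames of unbounded depth, and let $L\supseteq\OIK$ be valid in all $U_K\times Y$ with $Y\in\mathcal K$. Then $L$ is undecidable. It is $\Sigma^0_1$-complete if it is r.e., and $\Pi^0_1$-complete if it is co-r.e.}

\begin{proof}
The computable map $\Sigma\mapsto F_\Sigma$ reduces the set $\{\Sigma:F_\Sigma\notin L\}$ to the complement of $L$.
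This set contains every accepting system by Proposition~\ref{prop:accept}, and no rejecting system by Proposition~\ref{prop:reject}.
By Lemma~\ref{lem:insep} it is undecidable, and hence so is $L$.
If $L$ is r.e., the set is co-r.e.\ and therefore $\Pi^0_1$-complete, so $L$ is $\Sigma^0_1$-complete.
The remaining case is dual.\qed
\end{proof}

\again{Corollary}{cor:three}{Let $X$ be $\{\ax4\}$, $\{\ax D,\ax4\}$ or $\{\ax T,\ax4\}$. Then $\SIK X$ is $\Sigma^0_1$-complete and lacks the finite model property. Validity in all finite confluent $X$-frames is $\Pi^0_1$-complete.}

\begin{proof}
Let $\mathcal K$ be the class of finite reflexive chains.
The products $U_K\times Y$ with $Y\in\mathcal K$ are finite confluent $X$-frames.
By soundness, Theorem~\ref{thm:main} applies both to $\SIK X$, which is r.e., and to the set of formulas valid in all finite confluent $X$-frames, which is co-r.e.
Since $\SIK X$ has finitely many axioms, one can decide whether a finite frame validates it.
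The finite model property would therefore make $\SIK X$ co-r.e., and hence decidable.\qed
\end{proof}

\again{Corollary}{cor:classical}{Let $L_1$ be $\ax{K4}$, $\ax{S4}$, $\ax{GL}$ or $\ax{Grz}$, and let the frames of $L_2\supseteq\ax{K4}$ have unbounded depth. Every set between $[\ax{K4},\ax{K4}]$ and $L_1\times L_2$ is undecidable.}

\begin{proof}
Let $L$ be such a set.
Write $\bb_1A$ for $A\wedge\square_1A$.
The G\"odel translation $A^\circ$ is obtained from $A$ by prefixing $\bb_1$ to every atom and every implication, and by reading $\square,\lozenge$ as $\square_2,\lozenge_2$.

By Sahlqvist's theorem, $[\ax{K4},\ax{K4}]$ is the logic of the structures $(W,R_1,R_2)$ whose relations are transitive, commute and have the Church--Rosser property~\cite{GKWZ03}.
Given such a structure, let $\leq$ be the reflexive closure of $R_1$.
Commutation gives (BC) and (DC) for $(W,{\leq},R_2)$, and the Church--Rosser property gives (FC).
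The possible values of $\bb_1p$ are exactly the upsets.
So, by induction on formulas, $A$ is valid in $(W,{\leq},R_2)$ iff $A^\circ$ is valid in $(W,R_1,R_2)$.

It follows that $L'=\{A:A^\circ\in L\}$ includes $\ax{SIK4}$.
Moreover, one of $(U_K,\leq)$ and $(U_K,<)$ is a frame for $L_1$.
Hence $L'$ is valid in $U_K\times Y$ for every frame $Y$ for $L_2$.
By Theorem~\ref{thm:main}, $L'$ is undecidable, and so is $L$.\qed
\end{proof}

\section{Proofs in Section~\ref{sec:dec}}

\again{Lemma}{lem:quotient}{If $A\in\Phi$ is refuted in a model on a confluent $X$-frame that has a two-way $\Phi$-equivalence with finitely many classes, then $A$ is refuted in a finite confluent $X$-frame.}

\begin{proof}
Write $[x]$ for the class of $x$.
On the set of classes, let $R'$ and $\leq_0$ be the images of $R$ and $\leq$, and let $\leq'$ be the transitive closure of $\leq_0$.
The two-way condition means that an $R'$-edge can be lifted to an $R$-edge from any chosen representative of its source.
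It can also be lifted to an $R$-edge into any chosen representative of its target.
Lifting from sources shows that $R'$ inherits the properties named in $X$.

Consider an instance of (FC), (BC) or (DC) whose given order step belongs to $\leq_0$.
Choose representatives $z\leq z'$ for this step.
Lift the given $R'$-edge from $z$ in the case of (FC), into $z$ in the case of (BC), and from $z'$ in the case of (DC).
The original frame completes the square, and its image completes the square in the quotient.
Iterating along $\leq_0$-chains gives the three conditions for $\leq'$.

If $[x]\leq'[x']$, then every formula of $\Phi$ forced at $x$ is forced at $x'$.
So we obtain a valuation by letting $[x]$ force those atoms of $\Phi$ that $x$ forces.
By induction on $B\in\Phi$, we have $[x]\Vdash B$ iff $x\Vdash B$.
The case of $\supset$ uses the preceding observation and the fact that $x\leq x'$ implies $[x]\leq'[x']$.
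The modal cases use lifting from sources.\qed
\end{proof}

\again{Theorem}{thm:cube}{The logics $\ax{SIK4}$, $\ax{SIKD4}$ and $\ax{SIS4}$ are undecidable and lack the finite model property. The other twelve logics $\SIK X$ have the finite model property and are decidable.}

\begin{proof}
If $\ax4\in X$ and $\ax B,\ax5\notin X$, then $\SIK X$ is one of the three logics of Corollary~\ref{cor:three}.
Otherwise, either $X\subseteq\{\ax D,\ax T,\ax B\}$ or all $X$-frames are Euclidean, since a symmetric transitive relation is Euclidean.
In these two cases we refute each $A\notin\SIK X$ in a finite confluent $X$-frame.
This gives the finite model property, and decidability follows because both the theorems and the non-theorems are then r.e.

By Theorem~\ref{thm:complete} and Lemma~\ref{lem:unravel}, $A$ fails at the pair of roots $(u_0,y_0)$ of a product $U\times Y$ as described in that lemma.
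Let $\Phi$ be the set of subformulas of $A$.
By Lemma~\ref{lem:quotient}, it suffices to find a countermodel that has a two-way $\Phi$-equivalence with finitely many classes.

\smallskip
\noindent\textbf{(i)} Suppose that $X\subseteq\{\ax D,\ax T,\ax B\}$.
Let $d$ be the modal degree of $A$.
Delete the nodes of $Y$ of depth greater than $d$ and, if $\ax D\in X$, add loops at the nodes of depth $d$.
The product is still an $X$-frame.
Nodes of depth less than $d$ keep their successors, and an $S$-step increases the depth by at most $1$.
So, for $y$ of depth $m\leq d$, the formulas of modal degree at most $d-m$ keep their truth values at $(u,y)$.
In particular, $A$ is still refuted.

Let $\tau(u,y)$ be the set of formulas of $\Phi$ forced at $(u,y)$ in the new model.
By recursion from depth $d$ to the root, put
\[
\theta(u,y)=\bigl(\tau(u,y),\ \{\theta(u,z):z\text{ is a child of }y\}\bigr).
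\]
Let $\pi(u,y)$ be the sequence of the values $\theta(u,z)$ for $z$ on the path from $y_0$ to $y$.
The map $\pi$ has finite range.

Suppose that $\pi(u,y)=\pi(u',y')$.
Then $y$ and $y'$ have the same depth.
If they have parents $z$ and $z'$, then $\pi(u,z)=\pi(u',z')$.
For each child $z$ of $y$ there is a child $z'$ of $y'$ with $\theta(u,z)=\theta(u',z')$, and hence $\pi(u,z)=\pi(u',z')$.
The relation $S$ consists of the child relation, possibly its converse, and the loops at a certain set of depths.
So equality of $\pi$-values is a two-way $\Phi$-equivalence.

\smallskip
\noindent\textbf{(ii)} Suppose that $S$ is Euclidean.
Let $C$ be the set of nodes that have an $S$-predecessor, so that $Y=C\cup\{y_0\}$.
By Euclideanness, the nodes of $C$ are reflexive, two $S$-related nodes of $C$ have the same successors, and any two successors of $y_0$ are $S$-related.
Every node of $C$ is reachable from a successor of $y_0$.
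So all nodes of $C$ have the same successors, and by reflexivity $S$ is universal on $C$.
Therefore $Syz$ holds iff either $y,z\in C$, or $y=y_0$ and $Sy_0z$.

Let $\sigma(y)$ record which of the statements $y=y_0$, $y\in C$ and $Sy_0y$ are true.
Whether $Syz$ holds depends only on $\sigma(y)$ and $\sigma(z)$.
Let $\tau(u,y)$ be the set of formulas of $\Phi$ forced at $(u,y)$, and put
\[
\pi(u,y)=\bigl(\sigma(y),\ \tau(u,y),\ \{(\sigma(z),\tau(u,z)):z\in Y\}\bigr).
\]
This map has finite range.
If $\pi(u,y)=\pi(u',y')$, then for every $z$ there is $z'$ with $\pi(u,z)=\pi(u',z')$.
For such a $z'$, we have $Syz$ iff $Sy'z'$, and $Szy$ iff $Sz'y'$.
So equality of $\pi$-values is again a two-way $\Phi$-equivalence.\qed
\end{proof}

\end{document}
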